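\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QSym}{\mathcal{Q}\mathit{Sym}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\field}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Canonical characters of every order]{Canonical characters of every order on quasi-symmetric functions and super Patalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a primitive $r$-th root of unity. A character on a graded connected Hopf algebra is, in exactly one way, the product of a character supported in degrees divisible by $r$ and a character of norm one. For $r=2$ these are its even and odd parts. We compute both factors of the universal character on quasi-symmetric functions, for every $r$, on the monomial and fundamental bases. The values are return weights of a walk on $\ZZ/r*\ZZ/r$ whose steps have weights $1/(1-q^{\pm d})$. The case $r=2$ gives the formulas of Aguiar and Hsiao. On two infinite families of compositions the values are given by {\em super Patalan numbers}. A Hankel determinant shows that for $r\geq3$ no formula in terms of pattern counts can cover all compositions.
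\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Fix an integer $r\geq 2$. The numbers
\begin{equation}\label{E:Q}
Q(i,j):=(-1)^j\,r^{2(i+j)}\binom{i-1/r}{i+j}
=r^{2(i+j)}\,\frac{\sin(\pi/r)}{\pi}\,B\Bigl(i+1-\frac1r,\ j+\frac1r\Bigr),
\end{equation}
where $B$ is the beta function, are Richardson's {\em super Patalan numbers} of order $r$~\cite{Ric}. For $r=2$ they are the bivariate, or super, Catalan numbers
\[C(i,j)=\frac{(2i)!\,(2j)!}{i!\,(i+j)!\,j!}\]
studied by Catalan, von Szily and Gessel~\cite{Ges2}.

Let $\QSym$ be the Hopf algebra of quasi-symmetric functions over a field $\field$, with its monomial basis $M_\alpha$ and fundamental basis $F_\alpha$~\cite{Ges}. The {\em universal character} $\zeta:\QSym\to\field$ sends $M_\alpha$ and $F_\alpha$ to $1$ if the composition $\alpha$ has at most one part, and to $0$ otherwise. Aguiar, Bergeron and Sottile proved that each character on a graded connected Hopf algebra is a pull-back of $\zeta$, and that it has a unique factorization into an even and an odd character~\cite[Theorems 4.1 and 1.5]{ABS}. Aguiar and Hsiao then determined the two factors of $\zeta$ on both bases, in terms of the numbers $C(i,j)$~\cite[Theorems 3.2 and 5.1]{AH}.

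Parity is governed by the root of unity $-1$. Replace it by a primitive $r$-th root of unity $q$. For a linear functional $\varphi$ on a graded connected Hopf algebra, put $(\theta\varphi)(h):=q^n\varphi(h)$ for $h$ of degree $n$. We call $\varphi$ {\em even} if $\theta\varphi=\varphi$, that is, if it vanishes in the degrees not divisible by $r$. We call it {\em odd} if it has norm one:
\begin{equation}\label{E:odd}
\varphi\cdot\theta\varphi\cdots\theta^{r-1}\varphi=\epsilon\,.
\end{equation}
Here the product is convolution and $\epsilon$ is the counit. For $r=2$ these are the definitions of~\cite{ABS}. For every $r$ there is again a unique factorization $\varphi=\varphi_+\varphi_-$ (Lemma~\ref{L:factor}). We call $\zeta_+$ and $\zeta_-$ the {\em canonical characters of order $r$}.

The aim of this paper is to extend the theorems of Aguiar and Hsiao from $r=2$ to all $r$. We give formulas for $\zeta_+$, $\zeta_-$ and $\zeta_+^{-1}$ on every $M_\alpha$ (Theorem~\ref{T:M}) and on every $F_\alpha$ (Theorem~\ref{T:F}). Each value is a sum, over closed walks in the group $\Gamma=\langle x,y\mid x^r=y^r=1\rangle$, of products of factors $\pm1/(1-q^{d})$. When $r=2$ the walk is the simple random walk on a line, which accounts for the central binomial coefficients and Catalan numbers in~\cite{AH}. On two infinite families the sums have closed forms (Theorem~\ref{T:closed}). Three representative formulas are:
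\begin{equation}\tag{\ref{E:invM}}
\zeta_+^{-1}(M_{(a_1,\ldots,a_k)})=(-1)^k\sum_{\substack{z_1,\ldots,z_k\in\{x,y\}\\ z_1^{a_1}\cdots z_k^{a_k}=1}}\ \prod_{i=1}^k\omega\bigl(z_1^{a_1}\cdots z_{i-1}^{a_{i-1}},z_i\bigr)\,;
\end{equation}
\begin{equation}\tag{\ref{E:closedF}}
\zeta_+(F_\alpha)=\frac{(-1)^p}{r^{2m}}\,Q(p,m-p),\qquad
\zeta_-(F_\alpha)=\frac{(-1)^p}{r^{2m}}\,Q(m-p,p)\,;
\end{equation}
\begin{equation}\tag{\ref{E:hankel}}
\det\bigl(\zeta_+^{-1}(M_{\alpha\beta^*})\bigr)_{\alpha,\beta\in\Cc_m}=\prod_{k=1}^m r^{-(2k-1)(r-1)^{k-1}}\,.
\end{equation}
The weights $\omega$ in~\eqref{E:invM} are defined in~\eqref{E:omega}. In~\eqref{E:closedF}, $\alpha$ is any composition of $rm$ into $p+1$ parts, all divisible by $r$. The notation in~\eqref{E:hankel} is explained in Section~\ref{S:hankel}.

One would like a closed form for all $\alpha$, depending on a few counting statistics, as in~\cite{AH}. We deduce from~\eqref{E:hankel} that such a form exists only for $r=2$ (Corollary~\ref{C:nogo}). In Section~\ref{S:radicals} we ask whether another definition of oddness could do better, and obtain a partial answer. In characteristic zero, a nontrivial even character can be built from $\zeta,\theta\zeta,\ldots$ by products, inverses and roots if and only if $r$ is a power of $2$.

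There is earlier work on factorizations at roots of unity. In a 2005 abstract~\cite{AH2}, Aguiar and Hsiao announced a factorization into $r$ characters in characteristic zero, with explicit formulas in the case of $\zeta$. We know of no published account of those formulas. Novelli, Saliola and Thibon~\cite[Section 5]{NST} defined a factorization of Zassenhaus type by a recursion, in order to study the higher order peak algebras of~\cite{KT,ANT}. Both factorizations of $\zeta$ are defined over $\QQ$. For $r\geq3$ they differ from the one considered here, since $\zeta_+(M_{(1,r-1)})=1/(q-1)$. The even part $\varphi_+$ is an analogue of the {\em correction} of a resonant diffeomorphism, due to \'Ecalle and Vallet~\cite{EV}. Characters of $\QSym$ were obtained from random walks on the real line in~\cite{MNT}.

Throughout, $\field$ is any field containing a primitive $r$-th root of unity $q$. In particular $r\neq0$ in $\field$.

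\section{Even and odd characters of order $r$}\label{S:evenodd}

Let $\Hc$ be a graded connected Hopf algebra and $\varphi$ a linear functional on $\Hc$. Let $\varphi_n$ be the functional that agrees with $\varphi$ in degree $n$ and vanishes in the other degrees. For $d\in\ZZ$ and a composition $\alpha=(a_1,\ldots,a_k)$, put
\[\varphi^{(d)}:=\sum_{n\equiv d\bmod r}\varphi_n\,,\qquad \varphi_\alpha:=\varphi_{a_1}\cdots\varphi_{a_k}\,.\]
All infinite sums below are finite in each degree. The map $\theta$ is an automorphism of the convolution algebra with $\theta^r=\mathrm{id}$, and $\varphi$ is invertible whenever $\varphi(1)\neq0$.

The first lemma is proved by the uniqueness argument used in~\cite{ABS} for $r=2$.

\begin{lemma}\label{L:factor}
If $\varphi(1)=1$, there are a unique even functional $\varphi_+$ and a unique odd functional $\varphi_-$ such that $\varphi=\varphi_+\varphi_-$ and $\varphi_+(1)=1$. If $\varphi$ is a character, then $\varphi_+$ and $\varphi_-$ are characters.
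\end{lemma}
\begin{proof}
For an even functional $\chi$, the product $\chi\varphi$ is odd exactly when
\begin{equation}\label{E:norm}
(\chi\cdot\varphi)(\chi\cdot\theta\varphi)\cdots(\chi\cdot\theta^{r-1}\varphi)=\epsilon\,.
\end{equation}
In degree $n>0$, the left-hand side is $r\chi_n$ plus terms that involve only $\varphi$ and the $\chi_i$ with $i<n$. So, among all functionals with $\chi(1)=1$, equation~\eqref{E:norm} has exactly one solution. Applying $\theta$ and moving the last factor to the front shows that $\theta\chi$ is also a solution. Hence $\chi$ is even, and $\varphi_+=\chi^{-1}$, $\varphi_-=\chi\varphi$ is the only factorization.

Let $\mu$ be the product of $\Hc$. If $\varphi\circ\mu=\varphi\otimes\varphi$, then $\chi\circ\mu$ and $\chi\otimes\chi$ both solve~\eqref{E:norm} for this functional on $\Hc\otimes\Hc$. They are therefore equal. Thus $\chi$ is a character, and so are $\varphi_+$ and $\varphi_-$.
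\end{proof}

\begin{lemma}\label{L:inverse}
If $\varphi(1)=1$, the even part of $\varphi^{-1}$ with respect to $q^{-1}$ is $\varphi_+^{-1}$.
\end{lemma}
\begin{proof}
Invert~\eqref{E:odd} for $\varphi_-$ and move the last factor to the front. This shows that $\varphi_-^{-1}$ is odd with respect to $q^{-1}$. Conjugation by an even functional preserves oddness, and $\varphi^{-1}=\varphi_+^{-1}\,(\varphi_+\varphi_-^{-1}\varphi_+^{-1})$.
\end{proof}

The next lemma comes from the averaging argument in Hilbert's Theorem 90.

\begin{lemma}\label{L:v}
If $\varphi(1)=1$, there is a functional $v$ such that $v^{(0)}=\epsilon$ and
\begin{equation}\label{E:v}
\sum_{a\geq0}\varphi_a\,v^{(-d-a)}=q^d\,\varphi_+\,v^{(-d)}\qquad\text{for all }d\in\ZZ\,.
\end{equation}
\end{lemma}
\begin{proof}
Write $\psi=\varphi_-$ and let
\[u=\epsilon+\psi+\psi\cdot\theta\psi+\cdots+\psi\cdot\theta\psi\cdots\theta^{r-2}\psi\,.\]
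Since $\psi$ is odd, $\psi\cdot\theta u=u$. Since $u(1)=r\neq0$, the even functional $u^{(0)}$ is invertible. Multiplying $u$ on the right by its inverse preserves the relation, so we may assume $u^{(0)}=\epsilon$. Then $v:=\theta u$ satisfies $v^{(0)}=\epsilon$ and $\varphi v=\varphi_+\cdot\theta^{-1}v$. The part of this equation in degrees congruent to $-d$ is~\eqref{E:v}.
\end{proof}

We fix some notation for $\QSym$. A composition $\alpha=(a_1,\ldots,a_k)$ has size $\abs{\alpha}=n$, number of parts $k(\alpha)=k$, and descent set
\[D(\alpha)=\{a_1,\ a_1+a_2,\ \ldots,\ a_1+\cdots+a_{k-1}\}\,.\]
Put $\alpha_i=(a_1,\ldots,a_i)$, and write $\alpha\beta$ for concatenation. For $0\leq i\leq j\leq n$, let $\alpha[i,j]$ be the composition of $j-i$ with descent set $\{d-i: d\in D(\alpha),\ i<d<j\}$. We write $\beta\geq\alpha$ if $\beta$ refines $\alpha$, so that $F_\alpha=\sum_{\beta\geq\alpha}M_\beta$. The coproduct is
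\begin{equation}\label{E:coproduct}
\Delta(M_\alpha)=\sum_{\beta\gamma=\alpha}M_\beta\otimes M_\gamma\,,\qquad
\Delta(F_\alpha)=\sum_{i=0}^nF_{\alpha[0,i]}\otimes F_{\alpha[i,n]}\,.
\end{equation}
By~\cite[Proposition 8.1]{AH},
\begin{equation}\label{E:zetainv}
\zeta^{-1}(M_\alpha)=(-1)^{k}\,,\qquad
\zeta^{-1}(F_\alpha)=\begin{cases}(-1)^n&\text{if all parts of $\alpha$ are $1$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The canonical characters on the monomial basis}\label{S:M}

Let $\Gamma=\langle x,y\mid x^r=y^r=1\rangle$, and put $\bar x=y$ and $\bar y=x$. Each $g\in\Gamma$ has a unique expression $z_1^{d_1}\cdots z_m^{d_m}$ in which the letters $z_i\in\{x,y\}$ alternate and $0<d_i<r$. The factors $z_i^{d_i}$ are the {\em syllables} of $g$. If $g\neq1$ has last syllable $z^d$, define
\begin{equation}\label{E:omega}
\omega(g,z):=\frac1{1-q^{d}}\,,\qquad \omega(g,\bar z):=\frac1{1-q^{-d}}\,.
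\end{equation}
Let $\omega(1,x)$ and $\omega(1,y)$ be any two scalars with sum $1$. Then
\begin{equation}\label{E:stoch}
\omega(g,x)+\omega(g,y)=1\qquad\text{for all }g\in\Gamma\,.
\end{equation}

Given $\alpha=(a_1,\ldots,a_k)$, an {\em $\alpha$-walk} from $g_0\in\Gamma$ is a sequence $(z_1,\ldots,z_k)$ in $\{x,y\}^k$. Its positions are $g_i=g_{i-1}z_i^{a_i}$, and its weight is $\prod_{i=1}^k\omega(g_{i-1},z_i)$. It is {\em closed} if $g_0=g_k=1$. Let $P(\alpha)$ be the total weight of the closed $\alpha$-walks. For $k>0$, let $R(\alpha)$ be the total weight of those closed $\alpha$-walks with $g_i\neq1$ for $0<i<k$. In view of~\eqref{E:stoch}, $P$ and $R$ may be thought of as probabilities of return and of first return, with values in $\field$.

\begin{theorem}\label{T:M}
Let $\varphi$ be a functional on a graded connected Hopf algebra with $\varphi(1)=1$. Then
\begin{equation}\label{E:universal}
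\varphi_+^{-1}=\sum_{\alpha}(-1)^{k(\alpha)}P(\alpha)\,\varphi_\alpha\,,\qquad
\varphi_+=\epsilon-\sum_{\alpha\neq(\,)}(-1)^{k(\alpha)}R(\alpha)\,\varphi_\alpha\,.
\end{equation}
In particular, for every composition $\alpha$ with $k>0$ parts,
\begin{align}
\zeta_+^{-1}(M_\alpha)&=(-1)^kP(\alpha)\,,\label{E:invM}\\
\zeta_+(M_\alpha)&=(-1)^{k-1}R(\alpha)\,,\label{E:+M}\\
\zeta_-(M_\alpha)&=(-1)^k\bigl(P(\alpha)-P(\alpha_{k-1})\bigr)\,.\label{E:-M}
\end{align}
\end{theorem}
\begin{proof}
Take $v$ as in Lemma~\ref{L:v}. Attach a functional to each element of $\Gamma$ by multiplying along its syllables, as one does for Green functions on free products~\cite{Woe}:
\[f(1):=\epsilon\,,\qquad f(z_1^{d_1}\cdots z_m^{d_m}):=v^{(-d_m)}\cdots v^{(-d_1)}\,.\]
We evaluate
\[\Sigma(g,z):=\sum_{a\geq0}\varphi_a\,f(gz^a)\]
in two cases.

\emph{Case 1.} Suppose that $g=1$, or that the last syllable of $g$ is a power of $\bar z$. Then $f(gz^a)=v^{(-a)}f(g)$ for all $a$. This includes the multiples of $r$, because $v^{(0)}=\epsilon$. By~\eqref{E:v} with $d=0$, we get $\Sigma(g,z)=\varphi_+f(g)$.

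\emph{Case 2.} Suppose that $g=hz^d$, where $z^d$ is the last syllable of $g$. Then $f(gz^a)=v^{(-d-a)}f(h)$ for all $a$. By~\eqref{E:v},
\[\Sigma(g,z)=q^d\varphi_+v^{(-d)}f(h)=q^d\varphi_+f(g)\,.\]

Since
\[\frac{q^d}{1-q^d}+\frac1{1-q^{-d}}=0\,,\]
the sum $\sum_z\omega(g,z)\Sigma(g,z)$ vanishes for $g\neq1$. For $g=1$ it equals $\varphi_+$. By~\eqref{E:stoch}, the terms with $a=0$ add up to $f(g)$. Hence
\[f(g)=\delta_{g,1}\,\varphi_+-\sum_{a\geq1}\ \sum_{z\in\{x,y\}}\omega(g,z)\,\varphi_a\,f(gz^a)\,.\]
Start from $g=1$ and substitute this equation into itself repeatedly. After $N$ steps the remainder vanishes in degrees less than $N$. Therefore
\[\epsilon=f(1)=\Bigl(\sum_\alpha(-1)^{k(\alpha)}P(\alpha)\,\varphi_\alpha\Bigr)\varphi_+\,,\]
which is the first formula in~\eqref{E:universal}. Cutting a closed walk at its visits to $1$ gives
\[\sum_\alpha(-1)^{k(\alpha)}P(\alpha)\varphi_\alpha=\sum_{j\geq0}\Bigl(\sum_{\alpha\neq(\,)}(-1)^{k(\alpha)}R(\alpha)\varphi_\alpha\Bigr)^j\,,\]
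and the second formula follows.

By~\eqref{E:coproduct}, $\zeta_\beta(M_\alpha)=\delta_{\alpha,\beta}$. This gives~\eqref{E:invM} and~\eqref{E:+M}. Finally, $\zeta_-=\zeta_+^{-1}\zeta$, so $\zeta_-(M_\alpha)=\zeta_+^{-1}(M_\alpha)+\zeta_+^{-1}(M_{\alpha_{k-1}})$.
\end{proof}

It follows that $P$ and $R$ do not depend on the choice of $\omega(1,x)$. They vanish unless $r$ divides $\abs{\alpha}$.

\begin{remark}\label{R:M2}
Let $r=2$ and $\omega(1,x)=1/2$. Then all step weights are $1/2$, and the Cayley graph of $\Gamma$ is a line. An even part leaves the walker in place, and an odd part is a step of the simple random walk. If $\alpha$ has $2m$ odd parts, then $P(\alpha)=C(0,m)/4^m$. If moreover $a_1$ and $a_k$ are odd, then $R(\alpha)=C(1,m-1)/4^m$. Otherwise $R(\alpha)=0$, unless $k=1$, when $R(\alpha)=1$. Substituting in~\eqref{E:+M} and~\eqref{E:-M} gives~\cite[Theorem 3.2]{AH}.
\end{remark}

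\begin{remark}\label{R:example}
Let $r=3$, $\omega(1,x)=1$ and $s=1/(1-q)$, so that $s(1-s)=1/3$. For $\alpha=(1,2,1,2)$, the closed walks of nonzero weight are $(x,x,x,x)$ and $(x,y,y,x)$. Their weights are $s^2$ and $s(1-s)^2$, and only the second avoids $1$ along the way. Hence $\zeta_+^{-1}(M_\alpha)=2s/3$ and $\zeta_+(M_\alpha)=(s-1)/3$.
\end{remark}

\section{The canonical characters on the fundamental basis}\label{S:F}

Let $\Wc_n$ be the set of words $w=w_1\cdots w_n$ in the letters $x,y$ that equal $1$ in $\Gamma$. For such a word put $g_i=w_1\cdots w_i\in\Gamma$ and
\[\Ch(w):=\{0\}\cup\{\,i: 0<i<n,\ w_i\neq w_{i+1}\}\,.\]
For a set $S$ of integers, define
\[\Omega(w,S):=\prod_{\substack{0\leq i<n\\ i\in S}}\bigl(-\omega(g_i,w_{i+1})\bigr)\prod_{\substack{0\leq i<n\\ i\notin S}}\omega(g_i,\bar w_{i+1})\,.\]
The set $\Wc_0$ consists of the empty word, for which $\Omega=1$.

\begin{theorem}\label{T:F}
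For every composition $\alpha=(a_1,\ldots,a_k)$ of $n>0$,
\begin{align}
\zeta_+^{-1}(F_\alpha)&=\sum_{w\in\Wc_n}\Omega\bigl(w,D(\alpha)\cup\Ch(w)\bigr)\,,\label{E:invF}\\
\zeta_+(F_\alpha)&=\sum_{w\in\Wc_n}\Omega\bigl(w,D(\alpha)\setminus\Ch(w)\bigr)\,,\label{E:+F}\\
\zeta_-(F_\alpha)&=\sum_{j=n-a_k}^{n}\ \sum_{w\in\Wc_j}\Omega\bigl(w,D(\alpha)\cup\Ch(w)\bigr)\,.\label{E:-F}
\end{align}
\end{theorem}
\begin{proof}
Let $I=\{0,\ldots,n-1\}$. To a composition $\beta=(b_1,\ldots,b_l)$ of $n$ and a closed $\beta$-walk $(z_1,\ldots,z_l)$, associate the word $w=z_1^{b_1}\cdots z_l^{b_l}\in\Wc_n$ and the set $S=\{0\}\cup D(\beta)$. This is a bijection onto the pairs $(w,S)$ with $\Ch(w)\subseteq S\subseteq I$. The weight of the walk, multiplied by $(-1)^l$, is $\prod_{i\in S}(-\omega(g_i,w_{i+1}))$. By~\eqref{E:stoch}, for any set $T$ with $\Ch(w)\subseteq T\subseteq I$,
\[\sum_{T\subseteq S\subseteq I}\ \prod_{i\in S}\bigl(-\omega(g_i,w_{i+1})\bigr)=\Omega(w,T)\,.\]
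Consequently, for any $E\subseteq\{1,\ldots,n-1\}$,
\begin{equation}\label{E:sum}
\sum_{\substack{\abs{\beta}=n\\ D(\beta)\supseteq E}}(-1)^{k(\beta)}P(\beta)=\sum_{w\in\Wc_n}\Omega\bigl(w,E\cup\Ch(w)\bigr)\,.
\end{equation}
Taking $E=D(\alpha)$ and using~\eqref{E:invM} gives~\eqref{E:invF}.

By~\eqref{E:coproduct}, $\zeta_-(F_\alpha)=\sum_j\zeta_+^{-1}(F_{\alpha[0,j]})\,\zeta(F_{\alpha[j,n]})$. The last factor is $1$ for $j\geq n-a_k$ and $0$ otherwise. This gives~\eqref{E:-F}.

For~\eqref{E:+F}, let $P'$ and $\Omega'$ be formed with the weights $\omega'(g,z):=\omega(g,\bar z)$. These are the weights attached to $q^{-1}$. By Lemma~\ref{L:inverse} and Theorem~\ref{T:M},
\[\zeta_+=\sum_\beta(-1)^{k(\beta)}P'(\beta)\,(\zeta^{-1})_\beta\,.\]
Let $E=\{1,\ldots,n-1\}\setminus D(\alpha)$. By~\eqref{E:coproduct} and~\eqref{E:zetainv}, $(\zeta^{-1})_\beta(F_\alpha)$ equals $(-1)^n$ if $\abs{\beta}=n$ and $D(\beta)\supseteq E$, and equals $0$ otherwise. So~\eqref{E:sum} gives
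\[\zeta_+(F_\alpha)=(-1)^n\sum_{w\in\Wc_n}\Omega'\bigl(w,E\cup\Ch(w)\bigr)\,.\]
Now $(-1)^n\Omega'(w,T)=\Omega(w,I\setminus T)$, and the complement of $E\cup\Ch(w)$ in $I$ is $D(\alpha)\setminus\Ch(w)$.
\end{proof}

\begin{remark}\label{R:F2}
Let $r=2$, $\omega(1,x)=1/2$ and $n=2m$. A word in $\Wc_n$ is a closed path on the line with steps $e_i=\pm1$, and $e_ie_{i+1}=-1$ exactly when $w_i=w_{i+1}$. The summand in~\eqref{E:+F} is thus $2^{-n}\prod_{i\in D(\alpha)}e_ie_{i+1}$. This product reduces to a product of $2p$ distinct steps, where $p$ is the number of maximal intervals in $D(\alpha)$. So $2^n\zeta_+(F_\alpha)$ is the constant term of $(t-t^{-1})^{2p}(t+t^{-1})^{n-2p}$. By von Szily's identity~\cite{Ges2}, that constant term is $(-1)^pC(p,m-p)$.

In the same way, \eqref{E:invF} equals $(-1)^m\binom{p'-1/2}{m}$, where $p'$ is the number of parts greater than $1$. By Pascal's rule, \eqref{E:-F} then telescopes, for $n$ of either parity, to $(-1)^{\lfloor n/2\rfloor}\binom{p''-1/2}{\lfloor n/2\rfloor}$, where $p''=\#\{i<k:a_i>1\}$. These formulas for $\zeta_+$ and $\zeta_-$ are~\cite[Theorem 5.1]{AH}.
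\end{remark}

\begin{remark}\label{R:inverse}
Let $\alpha^c$ be the composition of $n$ whose descent set is complementary to $D(\alpha)$. We saw in the proof that $(\zeta^{-1})_\beta(F_\alpha)=(-1)^n\zeta_\beta(F_{\alpha^c})$. Hence~\eqref{E:universal} gives $(\zeta^{-1})_\pm(F_\alpha)=(-1)^n\zeta_\pm(F_{\alpha^c})$. This extends~\cite[Theorem 8.7]{AH} to all $r$.
\end{remark}

\section{Closed forms and super Patalan numbers}\label{S:closed}

The bivariate Catalan formulas survive in every order on the following two families.

\begin{theorem}\label{T:closed}
\begin{itemize}
\item[(a)] Let $\alpha$ be a composition of $rm$ into $p+1$ parts, all divisible by $r$. Then
\begin{equation}\label{E:closedF}
\zeta_+(F_\alpha)=\frac{(-1)^p}{r^{2m}}\,Q(p,m-p)\,,\qquad
\zeta_-(F_\alpha)=\frac{(-1)^p}{r^{2m}}\,Q(m-p,p)\,.
\end{equation}
\item[(b)] Let $\alpha$ have $k>0$ parts, and let $s_i\in\{0,\ldots,r-1\}$ be the residue of $\abs{\alpha_i}$ modulo $r$. Suppose that $s_k=0$ and that, for $1\leq i\leq k$, we have $s_i\leq s_{i-1}+1$, with $s_i=0$ only if $s_{i-1}=r-1$. Put $m=\#\{i\geq1:s_i=0\}$. Then
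\begin{equation}\label{E:closedM}
\zeta_+(M_\alpha)=\frac{(-1)^{k-1}}{r^{2m}}\,Q(m-1,1)\,,\qquad
\zeta_-(M_\alpha)=\zeta_+^{-1}(M_\alpha)=\frac{(-1)^k}{r^{2m}}\,Q(0,m)\,.
\end{equation}
\end{itemize}
\end{theorem}

The proof uses a matrix representation of the convolution algebra. In case~(a), put $h_{ij}=F_{\alpha[i,j]}$ for $0\leq i\leq j\leq rm$, and let $s_i\in\{0,\ldots,r-1\}$ be the residue of $i$. In case~(b), put $h_{ij}=M_{(a_{i+1},\ldots,a_j)}$ for $0\leq i\leq j\leq k$. By~\eqref{E:coproduct}, the map $\varphi\mapsto[\varphi]:=(\varphi(h_{ij}))$ is a morphism of algebras to upper triangular matrices. If $\varphi$ is even, then $\varphi(h_{ij})=0$ unless $s_i=s_j$. Write $[\varphi]^\circ$ for the principal submatrix on the indices $i$ with $s_i=0$.

\begin{lemma}\label{L:circuit}
Let $\varphi(1)=1$. Suppose that whenever $i<j$ and $\varphi(h_{ij})\neq0$, we have $s_j\leq s_i+1$, with $s_j=0$ only if $s_i=r-1$. Then $([\varphi_+]^\circ)^{-r}=[\varphi^{-1}]^\circ$.
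\end{lemma}
\begin{proof}
Let $\chi=\varphi_+^{-1}$. By~\eqref{E:norm},
\[(\chi\cdot\theta\varphi)\cdots(\chi\cdot\theta^{r-1}\varphi)=\varphi^{-1}\chi^{-1}\,.\]
Consider an entry of the matrix of the left-hand side whose row and column both have residue $0$, and expand it as a sum over chains of indices. The factors $[\chi]$ preserve residues.

Suppose that a chain uses an off-diagonal entry of some $[\theta^j\varphi]$. The first such entry takes the residue from $0$ to $1$. At least $r-2$ more are needed to reach $r-1$, and one more to return to $0$. But only $r-1$ factors $[\theta^j\varphi]$ are available. So every chain that contributes uses only their diagonal entries, which equal $1$.

Therefore $([\chi]^\circ)^{r-1}=[\varphi^{-1}]^\circ\,([\chi]^\circ)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:closed}]
For a unitriangular matrix $X$ and $t\in\ZZ[1/r]$, put $X^t=\sum_l\binom tl(X-I)^l$. The coefficients lie in $\ZZ[1/r]$, and $X^{1/r}$ is the only unitriangular $r$-th root of $X$.

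(a) By~\eqref{E:zetainv}, if $i<j$ and $\zeta^{-1}(h_{ij})\neq0$, then all integers strictly between $i$ and $j$ lie in $D(\alpha)$. So either $j=i+1$, or $j=i+2$ and $(s_i,s_j)=(r-1,1)$. Thus Lemma~\ref{L:circuit} applies to $\zeta^{-1}$, and we use it with the root $q^{-1}$. By Lemma~\ref{L:inverse} it gives $([\zeta_+]^\circ)^r=X$, where $X=[\zeta]^\circ$. Hence $[\zeta_+]^\circ=X^{1/r}$ and $[\zeta_-]^\circ=X^{1-1/r}$.

The upper right entry of $(X-I)^l$ counts the chains $0=i_0<\cdots<i_l=rm$ of multiples of $r$ that contain the $p$ elements of $D(\alpha)$. There are $\binom{m-1-p}{m-l}$ of them. By Vandermonde's identity, the upper right entry of $X^t$ is
\[\sum_l\binom tl\binom{m-1-p}{m-l}=\binom{t+m-1-p}{m}\,.\]
For $t=1/r$ this is $(-1)^m\binom{p-1/r}{m}$, and for $t=1-1/r$ it is $\binom{m-p-1/r}{m}$. Comparing with~\eqref{E:Q} gives~\eqref{E:closedF}.

(b) Here $\zeta(h_{ij})=0$ for $j>i+1$, so Lemma~\ref{L:circuit} applies to $\zeta$. By~\eqref{E:zetainv}, $\zeta^{-1}(h_{ij})=(-1)^{j-i}$. Conjugation by the diagonal matrix with entries $(-1)^i$ therefore turns $[\zeta^{-1}]^\circ$ into $(I-J)^{-1}$, where $J$ is the nilpotent Jordan block of size $m+1$. It turns $[\zeta_+^{\pm1}]^\circ$ into $(I-J)^{\pm1/r}$. Thus
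\[\zeta_+^{\pm1}(M_\alpha)=(-1)^{k+m}\binom{\pm1/r}{m}\,,\]
which agrees with~\eqref{E:closedM} by~\eqref{E:Q}. Finally, $s_{k-1}\neq0$ implies $P(\alpha_{k-1})=0$, so $\zeta_-(M_\alpha)=\zeta_+^{-1}(M_\alpha)$.
\end{proof}

\section{Application: Identities for super Patalan numbers and return weights}\label{S:identities}

Comparing the closed forms with the sums over walks gives identities among roots of unity. By Remark~\ref{R:F2}, the last of the following three is von Szily's identity when $r=2$.

\begin{corollary}\label{C:szily}
For every $m\geq1$,
\[\sum_{w\in\Wc_{rm}}\ \prod_{i=0}^{rm-1}\omega(g_i,w_{i+1})=\frac{Q(0,m)}{r^{2m}}\,.\]
The same sum, restricted to the words with $g_i\neq1$ for $0<i<rm$, equals $Q(m-1,1)/r^{2m}$. For every $p$-element subset $D$ of $\{r,2r,\ldots,(m-1)r\}$,
\[\sum_{w\in\Wc_{rm}}\Omega\bigl(w,D\setminus\Ch(w)\bigr)=\frac{(-1)^p}{r^{2m}}\,Q(p,m-p)\,.\]
\end{corollary}
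\begin{proof}
For the first two, take $\alpha=(1,\ldots,1)$ of size $rm$ in~\eqref{E:invM}, \eqref{E:+M} and~\eqref{E:closedM}. For the third, compare~\eqref{E:+F} with~\eqref{E:closedF}.
\end{proof}

Further identities express that $\zeta_+^{-1}$ and $\zeta_+$ are multiplicative, which is not evident from the walks.

\begin{corollary}\label{C:mult}
If $M_\alpha M_\beta=\sum_\gamma c_\gamma M_\gamma$, then
\[P(\alpha)P(\beta)=\sum_\gamma(-1)^{k(\alpha)+k(\beta)-k(\gamma)}c_\gamma\,P(\gamma)\,.\]
For every $n\geq1$, with $\Des(\sigma)$ the descent set of a permutation $\sigma$,
\[\sum_{\sigma\in S_n}\ \sum_{w\in\Wc_n}\Omega\bigl(w,\Des(\sigma)\setminus\Ch(w)\bigr)=0\,.\]
\end{corollary}
\begin{proof}
Apply $\zeta_+^{-1}$ to $M_\alpha M_\beta$. For the second identity, apply $\zeta_+$ to $(F_{(1)})^n$. This power is the sum, over $\sigma\in S_n$, of the fundamental function with descent set $\Des(\sigma)$, and $\zeta_+(F_{(1)})=0$.
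\end{proof}

\section{Hankel determinants and the limits of closed forms}\label{S:hankel}

Let $\Cc_m$ be the set of compositions with at most $m$ parts, all less than $r$, including the empty one. For $\alpha=(a_1,\ldots,a_k)\in\Cc_m$, put $\alpha^*=(r-a_k,\ldots,r-a_1)$. The next proof is a version, on $\Gamma$, of the classical factorization of a Hankel matrix by lattice paths~\cite{Fla}.

\begin{theorem}\label{T:hankel}
For every $m\geq1$,
\begin{equation}\label{E:hankel}
\det\bigl(\zeta_+^{-1}(M_{\alpha\beta^*})\bigr)_{\alpha,\beta\in\Cc_m}=\prod_{k=1}^m r^{-(2k-1)(r-1)^{k-1}}\,.
\end{equation}
The matrix $\bigl(-\zeta_+(M_{\alpha\beta^*})\bigr)$, indexed by the nonempty $\alpha,\beta\in\Cc_m$, has the same determinant.
\end{theorem}
\begin{proof}
The signs $(-1)^{k(\alpha)+k(\beta)}$ do not affect the determinants, so we may work with $P(\alpha\beta^*)$ and $R(\alpha\beta^*)$. Choose $\omega(1,x)=1$ and $\omega(1,y)=0$. Then a walk from $1$ of nonzero weight visits only elements of the form $g(\gamma):=x^{c_1}y^{c_2}x^{c_3}\cdots$, where $\gamma=(c_1,c_2,\ldots)$ is a composition with parts less than $r$.

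Let $L(\alpha,\gamma)$ be the total weight of the $\alpha$-walks from $1$ to $g(\gamma)$. Let $U(\gamma,\beta)$ be the total weight of the $\beta^*$-walks from $g(\gamma)$ to $1$. A step changes the number of syllables by at most one, so
\[P(\alpha\beta^*)=\sum_{\gamma\in\Cc_m}L(\alpha,\gamma)\,U(\gamma,\beta)\,.\]
Moreover, $L(\alpha,\gamma)=0$ if $k(\gamma)>k(\alpha)$. If $k(\gamma)=k(\alpha)$, each step must create a syllable, which forces $\gamma=\alpha$ and determines the walk. Likewise $U(\gamma,\beta)=0$ if $k(\gamma)>k(\beta)$. If $k(\gamma)=k(\beta)$, each step must erase a syllable, which forces $\gamma=\beta$ and determines the walk.

Thus $L$ and $U$ are triangular when $\Cc_m$ is ordered by number of parts. Their diagonal entries are
\[L(\alpha,\alpha)=\prod_{i=1}^{k-1}\frac1{1-q^{-a_i}}\,,\qquad U(\alpha,\alpha)=\prod_{i=1}^{k}\frac1{1-q^{a_i}}\,.\]
Multiply these over all $\alpha\in\Cc_m$ with exactly $k\geq1$ parts. Since $\prod_{a=1}^{r-1}(1-q^{\pm a})=r$, each of the $2k-1$ factors contributes $r^{-(r-1)^{k-1}}$. This proves~\eqref{E:hankel}.

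For $R$, repeat the argument with $\alpha,\beta,\gamma$ nonempty and with walks that avoid $1$ at intermediate times. The walks that give the diagonal entries are of this kind.
\end{proof}

Fix $\ell\geq1$. We use a variant of the $\ell$-abelian equivalence of words~\cite{KSZ}. Two compositions are {\em $\ell$-equivalent} if they are equal, or if both have at least $\ell$ parts and the following conditions hold:
\begin{itemize}
\item they have the same size, the same first $\ell$ parts and the same last $\ell$ parts;
\item for each residue $c$ and each composition $\gamma$ with at most $\ell$ parts, they contain the same number of occurrences of $\gamma$ as a block of consecutive parts that follows a partial sum congruent to $c$ modulo $r$.
\end{itemize}
For $r=2$, the four values $\zeta_\pm(M_\alpha)$ and $\zeta_\pm(F_\alpha)$ depend only on the $1$-equivalence class of $\alpha$, by Remarks~\ref{R:M2} and~\ref{R:F2}.

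\begin{corollary}\label{C:nogo}
Let $f(\alpha)$ be any one of $\zeta_+(M_\alpha)$, $\zeta_-(M_\alpha)$, $\zeta_+(F_\alpha)$, $\zeta_-(F_\alpha)$. Let $m\geq1$, and let $\alpha,\beta$ range over the compositions of size at most $(r-1)m$ with all parts less than $r$. Then the matrix $\bigl(f(\alpha\beta)\bigr)$ has rank at least $(r-1)^m$. Consequently, if $r\geq3$, there is no $\ell$ for which $f$ is constant on $\ell$-equivalence classes.
\end{corollary}
\begin{proof}
For $\zeta_+(M_\alpha)$, the bound on the rank follows from Theorem~\ref{T:hankel}. From $\zeta_+^{-1}=\zeta_-\zeta^{-1}$ and~\eqref{E:zetainv} we get
\[\zeta_+^{-1}(M_{\alpha\beta})=(-1)^{k(\beta)}\zeta_+^{-1}(M_\alpha)+\sum_{i=1}^{k(\beta)}(-1)^{k(\beta)-i}\zeta_-(M_{\alpha\beta_i})\,.\]
So the rank for $\zeta_-(M_\alpha)$ is at least the rank for $\zeta_+^{-1}(M_\alpha)$ minus one. By~\eqref{E:hankel}, this is at least $\#\Cc_m-1\geq(r-1)^m$.

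The index set is closed under refinement, and $F_{\alpha\beta}=\sum_{\alpha'\geq\alpha,\,\beta'\geq\beta}M_{\alpha'\beta'}$. Hence passing from $M$ to $F$ multiplies the matrix on both sides by invertible matrices, and the rank does not change.

If $\alpha$ and $\alpha'$ are $\ell$-equivalent, so are $\alpha\beta$ and $\alpha'\beta$ for every $\beta$. If $f$ were constant on classes, equivalent compositions would therefore index equal rows. For fixed $r$ and $\ell$, a class in the index set is determined by boundedly many integers, each at most $(r-1)m$. The rank would then be bounded by a polynomial in $m$, which is false for $r\geq3$.
\end{proof}

\section{Other factorizations and formulas by radicals}\label{S:radicals}

In this section $\field$ has characteristic zero, so each character has a unique $n$-th root in the group of characters. For $r=2$ we have $\zeta^{-1}\cdot\theta\zeta=\zeta_-^{-2}$, and therefore
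\[\zeta_+=\zeta\,(\zeta^{-1}\cdot\theta\zeta)^{1/2}\,.\]
For $r=3$, equation~\eqref{E:norm} takes the form $X^2AX=B$ with $X=\chi\varphi$. Hillar, Levine and Rhea~\cite{HLR} showed that this equation is not solvable by radicals. The following result involves no definition of oddness at all. It applies, for instance, to the even factors in~\cite{AH2} and~\cite{NST}.

Let $\Rc$ be the smallest group of characters of $\QSym$ that contains $\zeta,\theta\zeta,\ldots,\theta^{r-1}\zeta$ and is closed under the extraction of roots.

\begin{theorem}\label{T:radicals}
The group $\Rc$ contains an even character other than $\epsilon$ if and only if $r$ is a power of $2$.
\end{theorem}

We need two known facts about the free object $G$ on generators $x_0,\ldots,x_{r-1}$ in the category of groups with unique roots (the free $\QQ$-group).
\begin{itemize}
\item[(i)] The group $G$ is the union of a chain $G_0\subset G_1\subset\cdots$, where $G_0$ is the free group on the $x_j$. Each maximal abelian subgroup of $G_n$ is isomorphic to $\ZZ$ or $\QQ$. One obtains $G_{n+1}$ from $G_n$ by amalgamating a copy of $\QQ$ along one representative of each conjugacy class of cyclic maximal abelian subgroups~\cite{Bau,MR}.
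\item[(ii)] The group $G$ is residually torsion-free nilpotent~\cite{JZ}.
\end{itemize}
By (ii), the Magnus map $x_j\mapsto1+Y_j$ from $G$ to $\QQ\langle\!\langle Y_0,\ldots,Y_{r-1}\rangle\!\rangle$ is injective. Indeed, a torsion-free nilpotent quotient of $G$ is the Mal'cev completion of a finitely generated group, so it embeds in a group of unitriangular rational matrices. Any homomorphism from $G$ to such a group factors through the Magnus map.

\begin{proof}[Proof of Theorem~\ref{T:radicals}]
Suppose that $r=2^e$. Put $\rho_0=\zeta$ and, for $0\leq i<e$,
\[\tau_i=\theta^{r/2^{i+1}}\,,\qquad \rho_{i+1}=\rho_i\,(\rho_i^{-1}\cdot\tau_i\rho_i)^{1/2}\in\Rc\,.\]
The expression $a(a^{-1}b)^{1/2}$ is symmetric in $a$ and $b$. So if $\tau_i^2$ fixes $\rho_i$, then $\tau_i$ fixes $\rho_{i+1}$. By induction, $\rho_e$ is even. Evaluation at the primitive element $M_{(r)}$ is a $\theta$-invariant homomorphism from the group of characters to $(\field,+)$. Hence $\rho_e(M_{(r)})=1$, and $\rho_e\neq\epsilon$.

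Suppose now that an odd prime $p$ divides $r$. For $1\leq d\leq r$, put $\eta_d=\zeta^{(d)}$ if $d<r$, and $\eta_r=\zeta^{(0)}-\epsilon$. The product $\eta_{d_1}\cdots\eta_{d_k}$ takes the value $1$ on $M_\alpha$ if $\alpha$ has $k$ parts congruent to $d_1,\ldots,d_k$ in this order, and $0$ otherwise. So no nonzero noncommutative power series vanishes at the $\eta_d$. The same holds for the functionals $\theta^j\zeta-\epsilon=\sum_dq^{jd}\eta_d$, because the matrix $(q^{jd})$ is invertible.

Since the Magnus map is injective, $x_j\mapsto\theta^j\zeta$ is an isomorphism from $G$ to $\Rc$. It carries the automorphism $\sigma:x_j\mapsto x_{j+r/p}$, with indices modulo $r$, to $\theta^{r/p}$. It is therefore enough to show, by induction on $n$, that $\sigma$ preserves $G_n$ and fixes none of its nontrivial elements. For $G_0$ this is clear from reduced words.

Assume the claim for $G_n$. For a cyclic maximal abelian subgroup $A$ of $G_n$, let $\hat A\cong\QQ$ be the group of all rational powers of its elements. The groups $\hat A$ are permuted by $\sigma$, and together with $G_n$ they generate $G_{n+1}$. So $\sigma$ preserves $G_{n+1}$.

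Consider the Bass--Serre tree~\cite{Ser} of the amalgam in (i). Its edge stabilizers are cyclic, so a conjugate of $\hat A$ fixes only one vertex. We may therefore describe the vertices as the cosets $gG_n$ and the subgroups $g\hat Ag^{-1}$, for $g\in G_{n+1}$, with $gG_n$ adjacent to each $g\hat Ag^{-1}$. This description shows that $\sigma$ acts on the tree.

If $\sigma$ fixed some $g\in G_{n+1}\setminus G_n$, it would fix the path from $G_n$ to $gG_n$, and in particular a neighbor $\hat A$ of $G_n$. It would then preserve $A=\hat A\cap G_n\cong\ZZ$. Since $\sigma$ has odd order, it would fix $A$ pointwise, contrary to the induction hypothesis.
\end{proof}

\begin{remark}
Theorem~\ref{T:radicals} covers every factorization, but only formulas by radicals. Corollary~\ref{C:nogo} covers every formula in terms of pattern counts, but only the factorization of Lemma~\ref{L:factor}. We have not proved the analogue of Corollary~\ref{C:nogo} for the factorizations of~\cite{AH2} and~\cite{NST}.
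\end{remark}

\end{document}
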